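\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[The first odd partition number in a progression]
{The first odd value of the partition function in a progression of prime modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
By theorems of Ono and Radu, every residue class modulo $t$ contains an integer $n=O(t^7)$ for which the partition number $p(n)$ is odd. We lower the exponent to $7/2+\varepsilon$, simultaneously for all residue classes, for every prime $t$ outside a sparse exceptional set. For every prime $t\geq 5$, with no exceptions, we obtain the exponent $7/2$ for more than half of the classes. The main step uses the Cartier operator on a modular curve in characteristic $2$ to remove the large poles of the dissection of the partition generating function.
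\end{abstract}

\maketitle

\section{Introduction}

The series
\begin{equation}\label{Mdef}
M(q):=q^{-1}\prod_{k=1}^{\infty}\frac{1}{1-q^{24k}}=\sum_{n\geq 0}p(n)q^{24n-1},
\end{equation}
read modulo $2$, records the parity of the partition function. Its coefficients are expected to behave like tosses of a fair coin \cite{PS}. In particular, Subbarao \cite{Su} conjectured that both parities occur infinitely often in every arithmetic progression. Ono \cite{On} proved this for even values. He also proved it for odd values in any progression that contains one of them, and Radu \cite{Ra} completed the proof by showing that every progression does. Hence the number
\begin{equation*}
n(r,t):=\min\{n\geq 0:\ n\equiv r \ (\mathrm{mod}\ t),\ p(n)\text{ is odd}\}
\end{equation*}
is always finite.

As with primes in progressions, the next problem is to bound the first occurrence. Ono's theorem \cite{On}, combined with Radu's, gives
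\begin{equation}\label{onobound}
n(r,t)<10^{10}\,t^7.
\end{equation}
Wang \cite{Wa1,Wa2} has recently shown that each parity occurs $\gg X^{4/5}/\log X$ times up to $X$. His key lemma, recalled below as Lemma \ref{wang}, implies that $n(r,t)=O(t^3)$ when $t$ is a power of $2$. That lemma is specific to such moduli, which are powers of the characteristic.

In this paper we treat odd prime moduli, and we replace the exponent in \eqref{onobound} by essentially half of it. Our bounds hold even for the sum of the numbers $n(r,t)$ over $r$.

\begin{theorem}\label{main1}
Let $t\geq 5$ be prime. If $t\mid 24r-1$, then $n(r,t)\leq t^3/4$. Moreover, there is a sign $\sigma\in\{\pm1\}$ such that
\begin{equation*}
\sum_{\substack{r \bmod t\\ \leg{24r-1}{t}=\sigma}} n(r,t)\leq 9\,t^{7/2}.
\end{equation*}
\end{theorem}

\begin{theorem}\label{main2}
Let $0<\delta<\varepsilon\leq 1/4$. For all but $O_{\delta,\varepsilon}(X^{1-\delta})$ primes $t\leq X$ we have
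\begin{equation*}
\sum_{r \bmod t} n(r,t)\leq t^{7/2+\varepsilon}.
\end{equation*}
In particular, for these primes every residue class modulo $t$ contains an integer $n\leq t^{7/2+\varepsilon}$ with $p(n)$ odd.
\end{theorem}

\begin{remark}
These theorems do not determine the true size of $\max_r n(r,t)$, which the coin-tossing model puts near $t\log t$. We also do not treat composite moduli or even values, and we have not been able to remove the exceptional set from Theorem \ref{main2}.
\end{remark}

Let us describe the method. The part of $M$ supported on one class modulo $t$ is a function on the modular curve of level $3t$ in characteristic $2$. Bounding its order of vanishing by its number of poles, in the manner of Sturm \cite{St}, gives $O(t^4)$. The curve has genus only $O(t^3)$, and the extra factor $t$ is caused by a single polar term of very high order, which appears at almost every cusp.

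To remove this term, we multiply by an auxiliary polynomial in $j^{1/3}$ and keep only the exponents divisible by $B$, a power of $2$ close to $\sqrt t$. The second operation is an iterate of the Cartier operator, so the result still lives on the same curve. About $\sqrt t$ linear conditions on the polynomial now suffice to cancel the large pole at all cusps at once. The difficulty is to do this without cancelling the whole series. We show that this is possible when the small odd values of $p(n)$ are well spread modulo $B$, and this spreading is supplied by Wang's lemma.

Several ideas used here come from earlier work. Progressions in the same square class are linked through expansions at other cusps, as in \cite{Ra}. Bounding the sum of the first exponents of conjugate series is the approach of \cite{Wa2}. The use of the Cartier operator on differentials to control the sections of an algebraic power series is due to Speyer and was developed by Bridy \cite{Br}.

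In Section 2 we set up the modular curve, and in Section 3 we prove the basic inequality. The class with $t\mid 24r-1$ is handled in Section 4. The proof of Theorem \ref{main1} is completed in Section 5. Finally, in Section 6 we prove Theorem \ref{main2} with the help of Hecke operators and the quadratic large sieve.

\section{Dissections and modular curves}

Throughout, $t\geq5$ is prime and $\mathbf{k}$ is an algebraic closure of $\F_2$. We regard \eqref{Mdef} as a series $M(q)=\sum_{N} c(N)q^N$ over $\F_2$. Thus $c(-1)=1$, and $c(N)=0$ unless $N\geq-1$ and $N\equiv-1\pmod{24}$. For $a\in\F_t$ we put
\begin{equation*}
f_a:=\sum_{N\equiv a \ (\mathrm{mod}\ t)}c(N)x^N,\qquad e(a):=\ord_x f_a,
\end{equation*}
with $e(a)=\infty$ if $f_a=0$. Then
\begin{equation}\label{nversuse}
n(r,t)=\frac{e(24r-1)+1}{24}.
\end{equation}

\subsection{Modular functions of level $3t$}

Let
\begin{equation*}
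\gamma(\tau):=\frac{E_4(\tau)}{\eta(\tau)^8}=j(\tau)^{1/3}=H\big(e^{2\pi i\tau/3}\big),\qquad H(q)=q^{-1}+248q^2+\cdots\in\Z((q)).
\end{equation*}
Since $E_4\equiv1$ and $(1-q^{3k})^8\equiv1-q^{24k}\pmod 2$, the reduction of $H$ modulo $2$ is $M$. The function $\gamma$ is holomorphic in the upper half-plane. For $g\in\SL_2(\Z)$ it satisfies $\gamma\circ g=\nu(g)\gamma$, where $\nu(g)^3=1$, and $\nu(g)=1$ if $g\equiv\pm I\pmod 3$ (see \cite[\S12.A]{Co}).

The matrices
\begin{equation*}
\alpha_\infty:=\begin{pmatrix}t&0\\0&1\end{pmatrix},\qquad
\alpha_b:=\begin{pmatrix}1&3b\\0&t\end{pmatrix}\quad(0\leq b<t)
\end{equation*}
represent the orbits of $\SL_2(\Z)$, acting on the left, on the integer matrices of determinant $t$. They are distinguished by their row spaces modulo $t$, which are the $t+1$ lines in $\F_t^2$. Put $A_y:=\gamma\circ\alpha_y$ for $y\in\F_t\cup\{\infty\}$. With $x:=e^{2\pi i\tau/(3t)}$ and $\zeta:=e^{2\pi i/t}$ we have
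\begin{equation}\label{expansions}
\gamma=H(x^t),\qquad A_\infty=H\big(x^{t^2}\big),\qquad A_b=H\big(\zeta^bx\big).
\end{equation}

For $g\in\SL_2(\Z)$ write $\alpha_yg=g'\alpha_{y'}$ with $g'\in\SL_2(\Z)$. Here $y\mapsto y'$ is the action of $g$ on the lines of $\F_t^2$, and
\begin{equation}\label{permute}
A_y\circ g=\nu(g')A_{y'}.
\end{equation}
If $g\in\Gamma(3)$, then $g'\equiv\alpha_y\alpha_{y'}^{-1}\equiv\pm I\pmod3$, and so $\nu(g')=1$. In particular, each $A_y$ is invariant under $\Gamma(3t)$.

For each $\lambda\in\F_t^\times$ choose $g_\lambda\in\Gamma(3)$ congruent to $\mathrm{diag}(\lambda,\lambda^{-1})$ modulo $t$. It sends the line through $(1,3b)$ to the line through $(1,3b\lambda^{-2})$, so
\begin{equation}\label{torus}
A_b\circ g_\lambda=A_{b\lambda^{-2}}.
\end{equation}
The $t-1$ cusps $g_\lambda\infty$ of $\Gamma(3t)$ are distinct, because the first columns of the $g_\lambda$ are distinct modulo $3t$, even up to sign.

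\subsection{Reduction modulo $2$}

We use the following standard facts \cite{Ig,Ka,KM}. The modular curve $X(3t)$ has a smooth projective model over $\Z[1/(3t),e^{2\pi i/(3t)}]$ with geometrically connected fibers. The group $\SL_2(\Z)$ acts on this model. The cusps are disjoint sections which are permuted transitively, and $x$ is a formal parameter at $\infty$. By the $q$-expansion principle, a modular function of level $3t$ with no poles in the upper half-plane, and with $x$-expansion defined over this ring, is a regular function on the complement of the cusps.

Let $\mathcal X$ be the fiber over $\mathbf k$ at a prime above $2$. It has the same genus $\mathfrak g$ and the same number $h$ of cusps as $X(3t)$. The image of $\Gamma(3t)$ in $\mathrm{PSL}_2(\Z)$ has index $12t(t^2-1)$ and no elliptic elements, and every cusp has width $3t$. Therefore
\begin{equation}\label{genus}
h=4(t^2-1),\qquad 2\mathfrak g-2+h=2t(t^2-1).
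\end{equation}
The expansion of a function $\phi$ at the cusp $g\infty$ is the $x$-expansion of $\phi\circ g$, and likewise for differentials.

We write $Y$ for the reduction of $\gamma$, and we keep the names $A_y$, $\zeta$ and $\nu(g)$ for the other reductions. Then \eqref{expansions} holds on $\mathcal X$ with $M$ in place of $H$, and \eqref{permute} and \eqref{torus} remain valid. The function $Y=M(x^t)$ has a pole of order $t$ at each cusp and no other poles. All of its exponents are odd. Hence
\begin{equation}\label{Yfacts}
\deg Y=4t(t^2-1),\qquad \frac{dY}{Y}=\frac{dx}{x}.
\end{equation}

\begin{lemma}\label{dissection}
Each $f_a$ is the $x$-expansion of a function on $\mathcal X$ with no poles outside the cusps. For every $g\in\SL_2(\Z)$, the function $f_a\circ g$ is a $\mathbf k$-linear combination of the $A_y$. Moreover, $f_a\circ g_\lambda=f_{a\lambda^2}$.
\end{lemma}

\begin{proof}
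Since $t$ is odd, orthogonality gives $f_a=\sum_{b\in\F_t}\zeta^{-ab}A_b$. The assertions follow from \eqref{permute} and \eqref{torus}.
\end{proof}

\subsection{The Cartier operator}

The Cartier operator $\Car$ is an additive map on the rational differentials of $\mathcal X$ which commutes with the automorphisms of $\mathcal X$. In terms of any local parameter $z$ at any point, it is given by
\begin{equation*}
\Car\Big(\sum_n u_nz^n\,\frac{dz}{z}\Big)=\sum_n u_{2n}^{1/2}z^n\,\frac{dz}{z}
\end{equation*}
(see \cite[\S10]{Se}). If $B=2^\kappa$, we write $\Car_B$ for its $\kappa$th iterate, so that
\begin{equation}\label{cartier}
\Car_B\Big(\sum_n u_nz^n\,\frac{dz}{z}\Big)=\sum_n u_{Bn}^{1/B}z^n\,\frac{dz}{z}.
\end{equation}
In particular, if a differential has at most a simple pole at some point, then so does its image under $\Car_B$.

\section{A bound for the first exponents}

For $\sigma\in\{\pm1\}$ let $Q_\sigma$ be the set of $a\in\F_t^\times$ with $\leg{a}{t}=\sigma$. The next theorem says that if some of the $e(a)$ with $a\in Q_\sigma$ are well spread modulo a power of $2$, then all of them are small.

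\begin{theorem}\label{basic}
Let $B\geq2$ be a power of $2$, let $\sigma\in\{\pm1\}$, and let $\rho\geq1$ be an integer. Suppose that the finite values $e(a)$ with $a\in Q_\sigma$ occupy at least $\rho$ residue classes modulo $B$. Then
\begin{equation*}
\sum_{a\in Q_\sigma}e(a)\leq 3t^3\Big(3B+\frac{t}{\rho}\Big).
\end{equation*}
\end{theorem}

We begin by constructing the auxiliary polynomial. Put
\begin{equation}\label{mdef}
s:=\Big\lfloor\frac{\lceil t/B\rceil}{\rho}\Big\rfloor+1,\qquad m:=Bs\leq\frac t\rho+2B.
\end{equation}

\begin{lemma}\label{multiplier}
Under the hypothesis of Theorem \ref{basic}, there are an element $a_0\in Q_\sigma$ with $f_{a_0}\neq0$ and a nonzero polynomial $\mu$ over $\F_2$ of degree $d\leq m$ with the following properties.
\begin{enumerate}
\item The coefficient of $q^i$ in $\mu(M(q))$ is zero whenever $i\equiv t\pmod B$ and $i<t-m$.
\item We have $dt\equiv e(a_0)\pmod B$.
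\end{enumerate}
\end{lemma}

\begin{proof}
If $\deg\mu\leq m$, then all exponents of $\mu(M(q))$ are at least $-m$. So property (1) consists of at most $\lceil t/B\rceil$ linear conditions, and it defines a space $W$ of polynomials of degree at most $m$ with $\dim W\geq m+1-\lceil t/B\rceil$. The nonzero elements of $W$ have exactly $\dim W$ different degrees. Hence at most $\lceil t/B\rceil$ integers in $[0,m]$ fail to be such a degree.

On the other hand, $t$ is odd and $m=Bs$. So at least $\rho s$ integers $d\in[0,m]$ satisfy property (2) for some $a_0\in Q_\sigma$ with $f_{a_0}\neq0$. Since $\rho s>\lceil t/B\rceil$, one of them is the degree of an element of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basic}]
With $a_0$ and $\mu$ as in Lemma \ref{multiplier}, define a differential on $\mathcal X$ by
\begin{equation*}
\omega:=\Car_B\Big(\mu(Y)f_{a_0}\,\frac{dY}{Y}\Big).
\end{equation*}
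The least exponent of $\mu(Y)f_{a_0}$ is $e(a_0)-dt$, which is divisible by $B$. By \eqref{Yfacts} and \eqref{cartier}, we have $\omega\neq0$.

Outside the cusps, $\mu(Y)f_{a_0}\,dY/Y$ is regular except for at most simple poles at the zeros of $Y$. By \eqref{cartier} the same is true of $\omega$. For a cusp $P$, put $v_P:=\ord_P\omega+1$. This is the least exponent in the expansion of $\omega$ at $P$, written as a series times $dx/x$. The divisor of $\omega$ has degree $2\mathfrak g-2$, so \eqref{genus} and \eqref{Yfacts} give
\begin{equation}\label{degree}
\sum_{P\text{ a cusp}}v_P\leq2\mathfrak g-2+h+\deg Y\leq6t^3.
\end{equation}

Next we bound every $v_P$ from below. Let $P=g\infty$. The expansion of $\omega$ at $P$ is
\begin{equation}\label{atcusp}
\Car_B\Big(\mu\big(\nu(g)Y\big)\,(f_{a_0}\circ g)\,\frac{dx}{x}\Big).
\end{equation}
All exponents of $M$ are congruent to $-1$ modulo $3$, so $\nu(g)M(q)=M(\nu(g)^{-1}q)$. Thus the exponents of $\mu(\nu(g)Y)$ are the numbers $ti$, where $i\geq-m$ runs over the exponents of $\mu(M(q))$. By Lemma \ref{dissection} and \eqref{expansions}, every exponent of $f_{a_0}\circ g$ is either at least $-1$ or equal to $-t^2$.

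It follows that each exponent of the product in \eqref{atcusp} is either at least $-tm-1$ or of the form $t(i-t)$. If $t(i-t)$ is divisible by $B$, then $i\equiv t\pmod B$. Property (1) then forces $i\geq t-m$, and so $t(i-t)\geq-tm$. Since $\Car_B$ keeps only the exponents divisible by $B$, we obtain
\begin{equation}\label{everycusp}
v_P\geq-\frac{tm+1}{B}\qquad\text{for every cusp }P.
\end{equation}

At the cusp $g_\lambda\infty$, the expression \eqref{atcusp} becomes $\Car_B(\mu(Y)f_{a_0\lambda^2}\,dx/x)$. As $\omega\neq0$, we have $f_{a_0\lambda^2}\neq0$ and
\begin{equation}\label{specialcusp}
v_{g_\lambda\infty}\geq\frac{e(a_0\lambda^2)-tm}{B}.
\end{equation}
These $t-1$ cusps are distinct, and $a_0\lambda^2$ runs twice through $Q_\sigma$. We insert \eqref{specialcusp} for these cusps, and \eqref{everycusp} for the others, into \eqref{degree}. As there are fewer than $4t^2$ cusps, this yields
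\begin{equation*}
2\sum_{a\in Q_\sigma}e(a)\leq6t^3B+4t^2(tm+1)+t^2m\leq6t^3(B+m).
\end{equation*}
The theorem now follows from \eqref{mdef}.
\end{proof}

\begin{remark}
Radu's theorem alone allows $\rho=1$, which gives $O(t^4)$. Since $\rho\leq B$, the best that Theorem \ref{basic} can give is $O(t^{7/2})$. This requires both $B$ and $\rho$ to be of order $\sqrt t$.
\end{remark}

To verify the hypothesis of Theorem \ref{basic}, we use the following observation:
\begin{equation}\label{leading}
\text{if }0<N<t-1\text{ and }c(N)=1,\text{ then }e(N\bmod t)=N.
\end{equation}
Indeed, every smaller integer in the class of $N$ is less than $-1$.

\section{The case $t\mid 24r-1$}

Here we prove the first assertion of Theorem \ref{main1}, for which no auxiliary polynomial is needed. We have $f_0=\sum_{b\in\F_t}A_b$. The group $\Gamma(3)$ permutes the $A_y$ transitively, so for a suitable $g\in\Gamma(3)$ the function $f_0\circ g$ is the sum of $A_\infty$ and $t-1$ of the $A_b$. This sum has a pole of order $t^2$ at $\infty$, and therefore $f_0\neq0$.

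By Lemma \ref{dissection}, the function $f_0$ has a pole of order at most $t^2$ at each of the $4(t^2-1)$ cusps, and no other poles. It vanishes to order $e(0)$ at each of the $t-1$ cusps $g_\lambda\infty$. Comparing zeros and poles gives $e(0)\leq4t^2(t+1)$. Since $t\geq5$, it follows from \eqref{nversuse} that $n(r,t)\leq t^3/4$.

\section{The case of one quadratic class}

We first recall two results of Wang. For a series $F=\sum_nu_nq^n$ and a prime $\ell$, put
\begin{equation*}
U_\ell F:=\sum_nu_{\ell n}q^n,\qquad V_\ell F:=F(q^\ell),\qquad F_{b,B}:=\sum_{n\equiv b\ (\mathrm{mod}\ B)}u_nq^n.
\end{equation*}

\begin{lemma}[{\cite[Lemmas 2.1 and 2.2]{Wa2}}]\label{wang}
The following hold in $\F_2((q))$.
\begin{enumerate}
\item For every prime $\ell>3$, the series $J_\ell:=U_\ell M+V_\ell M$ lies in $\F_2[M]$.
\item Let $B\geq16$ be a power of $2$, let $F\in\F_2[M]$, and suppose that $F_{b_0,B}\neq0$ for some odd $b_0$. Then $F_{b,B}\neq0$ for all $b\equiv b_0\pmod8$, and
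\begin{equation*}
\sum_{\substack{b\bmod B\\ b\equiv b_0\ (\mathrm{mod}\ 8)}}\ord_qF_{b,B}\leq\frac{B^3}{64}-\frac{B^2}{8}.
\end{equation*}
\end{enumerate}
\end{lemma}

We need the following consequence.

\begin{lemma}\label{spread}
Let $B\geq16$ be a power of $2$. Let $F=q^{-\ell}+O(q)$ lie in $\F_2[M]$, where $\ell$ is an odd integer with $1\leq\ell\leq B^3/64$. Then there are $B/16$ integers $n$ with $0<n\leq B^2/2$, pairwise incongruent modulo $B$, such that the coefficient of $q^n$ in $F$ is $1$.
\end{lemma}

\begin{proof}
Apply part (2) of Lemma \ref{wang} with $b_0=-\ell$. One of the $B/8$ orders in the sum equals $-\ell$. The other $B/8-1$ are positive, and their sum is less than $B^3/64+\ell\leq B^3/32$. Hence at most $B/16-1$ of them exceed $B^2/2$, and at least $B/16$ do not.
\end{proof}

We may now finish the proof of Theorem \ref{main1}. Suppose first that $t>256$, and let $B\geq16$ be the power of $2$ with $\sqrt t/2<B\leq\sqrt t$. Lemma \ref{spread} with $F=M$ gives $B/16$ integers $N$ with $0<N\leq t/2$ and $c(N)=1$, pairwise incongruent modulo $B$. At least half of them have the same Legendre symbol $\leg{N}{t}=\sigma$. By \eqref{leading}, Theorem \ref{basic} applies with $\rho\geq B/32>\sqrt t/64$, and so
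\begin{equation}\label{twohundred}
\sum_{a\in Q_\sigma}e(a)\leq3t^3\big(3\sqrt t+64\sqrt t\big)=201\,t^{7/2}.
\end{equation}

If $t<256$, we use $e(-1)=-1$ and take $\sigma=\leg{-1}{t}$, $B=2$ and $\rho=1$. The resulting bound $3t^3(6+t)$ again implies \eqref{twohundred}. In both cases \eqref{nversuse} shows that the sum in Theorem \ref{main1} is at most $(201\,t^{7/2}+t)/24\leq9\,t^{7/2}$.

\section{The case of both quadratic classes}

The integers used in Section 5 might all have the same squarefree part. In that event they would reach only one of $Q_1$ and $Q_{-1}$, whatever $t$ is. To obtain many different squarefree parts, we apply Lemma \ref{spread} to the series $J_\ell$ for many small primes $\ell$. We then use Heath-Brown's quadratic large sieve.

\begin{lemma}[{\cite[Theorem 1]{HB}}]\label{sieve}
Let $\theta>0$, let $K,L\geq1$, and let $w(D)$ be complex numbers. Then
\begin{equation*}
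\sum_{k\leq K}\Big|\sum_{D\leq L}w(D)\leg{D}{k}\Big|^2\ll_\theta(KL)^\theta(K+L)\sum_{D\leq L}|w(D)|^2,
\end{equation*}
where all sums are over positive odd squarefree integers.
\end{lemma}

Fix $\beta$ with $\delta<\beta<\varepsilon$, and let $T$ be large. Implied constants in this section may depend on $\delta$, $\beta$ and $\varepsilon$. Put $Z:=T^{2\beta}$, and let $\mathcal L$ be the set of primes in $(Z/2,Z]$, so that $|\mathcal L|\gg Z/\log Z$. Let $B$ be the power of $2$ with
\begin{equation*}
\tfrac12\,T^{1/2-\beta}<B\leq T^{1/2-\beta},
\end{equation*}
and put $R:=B/32$. Since $\beta<1/4$, for large $T$ the number $R$ is a positive integer and $Z\leq B^3/64$.

\begin{lemma}\label{sets}
For each $\ell\in\mathcal L$ there is a set $\mathcal N_\ell$ of $R$ positive integers $N\leq T/2$ with the following properties.
\begin{enumerate}
\item We have $c(N)=1$ for all $N\in\mathcal N_\ell$.
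\item The elements of $\mathcal N_\ell$ are pairwise incongruent modulo $B$.
\item If $D$ is squarefree and $\ell\nmid D$, then at most $B/\sqrt Z$ elements of $\mathcal N_\ell$ have squarefree part $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By part (1) of Lemma \ref{wang}, the series
\begin{equation*}
J_\ell=q^{-\ell}+\sum_{n\geq1}\big(c(\ell n)+c(n/\ell)\big)q^n
\end{equation*}
lies in $\F_2[M]$. Here $c(n/\ell)=0$ if $\ell\nmid n$. Lemma \ref{spread} gives $2R$ integers $n$ with $0<n\leq B^2/2$, pairwise incongruent modulo $B$, for each of which $c(\ell n)=1$ or $c(n/\ell)=1$. We choose $R$ of them for which the same alternative holds, and we let $\mathcal N_\ell$ consist of the corresponding integers $\ell n$ or $n/\ell$. These are at most $ZB^2/2\leq T/2$. Property (1) is clear, and property (2) holds because $\ell$ is odd.

Suppose that $\ell n$ or $n/\ell$ has squarefree part $D$, where $\ell\nmid D$. Then $n=\ell Du^2$ for some integer $u\geq1$. There are at most $\sqrt{B^2/(2\ell)}\leq B/\sqrt Z$ such $n$, which proves property (3).
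\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $w(D)$ be the number of pairs $(\ell,N)$ with $\ell\in\mathcal L$ and $N\in\mathcal N_\ell$ such that $N$ has squarefree part $D$. Then $w$ is supported on odd squarefree $D\leq T/2$, and its total mass is $\Lambda:=R|\mathcal L|$. Each such $D$ has at most $\log T/\log(Z/2)=O(1)$ prime factors in $\mathcal L$. So part (3) of Lemma \ref{sets} gives
\begin{equation*}
w(D)\ll R+\frac{B|\mathcal L|}{\sqrt Z}\ll\frac{\Lambda}{\sqrt Z},
\qquad\text{and hence}\qquad
\sum_Dw(D)^2\ll\Lambda^2\,T^{-\beta}.
\end{equation*}

A prime $t\in(T,2T]$ divides none of the integers $N$, so
\begin{equation*}
S(t):=\sum_{\ell\in\mathcal L}\ \sum_{N\in\mathcal N_\ell}\leg Nt=\sum_Dw(D)\leg Dt.
\end{equation*}
Lemma \ref{sieve} with $K=2T$, $L=T/2$ and $\theta=(\beta-\delta)/2$ yields
\begin{equation*}
\sum_{\substack{T<t\leq2T\\ t\text{ prime}}}|S(t)|^2\ll\Lambda^2\,T^{1-\delta}.
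\end{equation*}
Thus $|S(t)|\leq\Lambda/2$ for all but $O(T^{1-\delta})$ primes $t\in(T,2T]$.

Let $t$ be a prime with this property, and let $\sigma\in\{\pm1\}$. At least $\Lambda/4$ of the pairs $(\ell,N)$ satisfy $\leg Nt=\sigma$. Therefore some set $\mathcal N_\ell$ contains at least $R/4$ integers with this symbol. By Lemma \ref{sets} and \eqref{leading}, these integers are values $e(a)$ with $a\in Q_\sigma$, and they are pairwise incongruent modulo $B$. So Theorem \ref{basic} applies with $\rho\geq B/128$, and it gives
\begin{equation*}
\sum_{a\in Q_\sigma}e(a)\ll t^3\Big(B+\frac tB\Big)\ll t^{7/2+\beta}.
\end{equation*}

We add these bounds for $\sigma=1$ and $\sigma=-1$ to the bound for $e(0)$ from Section 4. By \eqref{nversuse} we obtain $\sum_{r\bmod t}n(r,t)\ll t^{7/2+\beta}$. Since $\beta<\varepsilon$, the sum is at most $t^{7/2+\varepsilon}$ once $T$ is large. Summing the numbers of exceptional primes over dyadic intervals $(T,2T]$ up to $X$ completes the proof.
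\end{proof}

\end{document}
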